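# A short proof of Popa's theorem on ergodic embeddings of the hyperfinite II₁ factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa proved that if a continuous subfactor $N\subset M$ contains a maximal abelian subalgebra of $M$, then it contains a hyperfinite II₁ factor that is irreducible in $M$. His proof uses the structure and classification theory of type III factors. We give a short proof from comparison of projections, measure theory and linear algebra. It also gives more: any finitely many normal states can be made to restrict exactly to the trace of the hyperfinite subfactor.

## 1. Introduction

All von Neumann algebras have separable predual, and inclusions are unital. A factor is *continuous* if it has no minimal projections. A *masa* is a maximal abelian $*$-subalgebra.

We call an inclusion $N\subset M$ *admissible* if $N$ is a continuous factor that contains a masa of $M$. (Popa calls the last condition MASA-ergodicity.) No conditional expectation onto $N$ is assumed. We write $(R,\tau)=\overline{\bigotimes}_{n}(\mathbb M_2,\mathrm{tr})$ for the hyperfinite II₁ factor. Its *diagonal* $D$ is the tensor product of the algebras of diagonal matrices.

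### Previous work

The main theorem of [P21], in its detailed form, is the following. We use the numbering of the arXiv version.

**Theorem** (Popa [P21, Theorems 1.2 and 6.4]). *If $N\subset M$ is admissible, then $N$ contains a copy of $R$ whose diagonal $D$ is a masa of $M$. In particular $R'\cap M=\mathbb C$. Given a faithful normal state $\omega$ on $M$ and $\varepsilon>0$, one can also arrange that $\omega|_D=\tau|_D$ and $\|\omega|_R-\tau\|<\varepsilon$.*

Taking $N=M$ shows that every continuous factor contains an irreducible copy of $R$.

To my knowledge, Popa's proof is the only one in the literature. Its core is the *flatness* of masas [P21, Theorem 5.5]: finitely many normal states almost agree on a suitable unitary conjugate of any masa. Flatness is proved type by type.

- Type II rests on the asymptotic orthogonalization lemma of [P19], recently reproved by Jeong [J26].
- Type III$_\lambda$, $0<\lambda<1$, uses the existence of a II₁ subfactor containing a masa.
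- Type III₀ uses the hyperfinite subfactors of [P83] and their Cartan subalgebras.
- Type III₁ uses [P81], [P84] and the Connes–Haagerup uniqueness theorem for the injective III₁ factor [C85, H87].

An approximate inductive construction follows. It needs a criterion for maximal abelianness in terms of cyclic projections, and a Powers-type criterion to show that the limit is of type II₁. The case where $M$ is of type II₁ is quoted from [P81].

The later papers [M25, M26, Z26] address Kadison's problem of when the hypothesis of the theorem holds. They construct irreducible hyperfinite subfactors that need not be of type II₁. For the passage from a masa to $R$, [M26] refers to Popa's theorem.

### What is new

We prove Popa's theorem with $\varepsilon=0$ and for several states at once.

**Theorem A.** *Let $N\subset M$ be admissible and let $S$ be a finite set of normal states on $M$. Then $N$ contains a copy of $R$ whose diagonal $D$ is a masa of $M$, and such that $\varphi|_R=\tau$ for all $\varphi\in S$. In particular $R'\cap M=\mathbb C$.*

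The simplification comes from replacing flatness by an exact statement, which has one elementary proof for all types.

**Theorem B.** *Let $N\subset M$ be admissible and let $F\subset N_*$ be a finite set of functionals vanishing at $1$. Then there is a masa $A$ of $M$, contained in $N$, on which every element of $F$ vanishes.*

With Theorem B we can keep a faithful normal state exactly tracial at each step of the induction. The limit is then automatically of type II₁, and no errors accumulate. We use no modular theory, no classification theorem, and no result of the papers cited above.

For II₁ factors and functionals with bounded densities, Theorem B follows from a theorem of Wen, Fang and Yao [WFY23, Theorem 3.1]. The scheme of building masas and hyperfinite subfactors inductively from local approximations is Popa's [P81, P21]; see also [M25, §10]. The linear algebra device in Step 4 of §3 is familiar from quantum error correction and joint numerical ranges [KLV00, LP08].

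### Tools

Besides spectral theory and the Radon–Nikodym theorem, we use the following textbook facts. For the first three, see [T79].

1. **Comparison.** In a factor, any two projections are comparable and any two infinite projections are equivalent. In a II₁ factor, projections of equal trace are equivalent. In a II$_\infty$ factor, a projection is infinite exactly when its trace is infinite.
2. **Jordan decomposition.** A hermitian normal functional is a difference $\varphi_+-\varphi_-$ of positive normal functionals with orthogonal supports. We put $|\varphi|=\varphi_++\varphi_-$.
3. **Diffuse abelian algebras.** A masa of a continuous factor is diffuse. Equipped with any faithful normal state, it is isomorphic to $L^\infty[0,1]$ with Lebesgue measure.
4. **Lyapunov's theorem** [R91, Theorem 5.5]. Given finitely many normal functionals $\psi_i$ on a diffuse abelian von Neumann algebra, there is a projection $r$ with $\psi_i(r)=\frac12\psi_i(1)$ for all $i$.
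5. **Measurable selection** [K95, Theorem 18.1]. If $E\subset[0,1]\times\mathbb C^n$ is Borel and almost all its sections $E_t$ are nonempty, there is a Lebesgue measurable function $z$ with $z(t)\in E_t$ almost everywhere.

## 2. Two lemmas on masas

If $C$ is spanned by projections $p_1,\dots,p_n\in M$ with sum $1$, then $C'\cap M=\bigoplus_j p_jMp_j$. Hence
$$
\|\psi|_{C'\cap M}\|=\sum_j\|\psi(p_j\,\cdot\,p_j)\|\qquad(\psi\in M_*).\tag{1}
$$

The first lemma is a variant of [P21, Lemma 4.1].

**Lemma 1.** *Let $C_1\subset C_2\subset\cdots$ be finite-dimensional $*$-algebras that generate a masa $A$ of $M$. Then $\|\psi|_{C_k'\cap M}\|\to\|\psi|_A\|$ for every $\psi\in M_*$.*

*Proof.* The norms decrease and are at least $\|\psi|_A\|$. Choose contractions $x_k\in C_k'\cap M$ with $\psi(x_k)=\|\psi|_{C_k'\cap M}\|$. A weak$^*$ cluster point of $(x_k)$ is a contraction in $A'\cap M=A$, so the limit is at most $\|\psi|_A\|$. ∎

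**Lemma 2.** *If $N\subset M$ is admissible, so is $pNp\subset pMp$ for every nonzero projection $p\in N$.*

Let $A\subset N$ be a masa of $M$. The lemma is obvious if $N=M$, or if $p$ is equivalent in $N$ to a projection of $A$. So the following proof, although general, is needed only when $N\ne M$ is of type II$_\infty$ and $p$ is finite.

*Proof.* Fix a faithful normal state $\omega$ on $M$.

*Claim. Given a nonzero projection $e\in N$, $\psi\in M_*$ and $\delta>0$, there are a nonzero projection $f\le e$ in $N$ and $c\in\mathbb C$ with $\|(\psi-c\omega)|_{fMf}\|<\delta\,\omega(f)$.*

On $A$, the functional $\psi(e\cdot e)$ is absolutely continuous with respect to $\omega(e\cdot e)$. Approximating its density by a simple function $g\in A$, we get
$$
\|\chi|_A\|<\tfrac\delta2\,\omega(e),\qquad\text{where }\ \chi(x)=\psi(exe)-\omega(egxe).
$$
By Lemma 1 and (1), there is a finite partition of $1$ by projections $a_j\in A$ with $g=\sum_j c_ja_j$ and
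$$
\sum_j\|(\psi-c_j\omega)(ea_j\cdot a_je)\|<\tfrac\delta2\,\omega(e)=\tfrac\delta2\sum_j\omega(ea_je).
$$
Choose $j$ for which the $j$th terms satisfy the same strict inequality. Put $\theta=\psi-c_j\omega$ and $h=(ea_je)^{1/2}$. The polar decomposition $ea_j=hu$ gives $\|\theta(h\cdot h)\|<\frac\delta2\,\omega(h^2)$.

For $s\ge0$, let $f_s\le e$ be the spectral projection of $h^2$ for $(2^{-s-1},2^{-s}]$, and let $k_s$ be the inverse of $hf_s$ in $f_sNf_s$. Choose contractions $y_s\in f_sMf_s$ with $\theta(y_s)=\|\theta|_{f_sMf_s}\|$. The block diagonal operator $y=\sum_s2^{-s-1}k_sy_sk_s$ is a contraction, so
$$
\sum_s2^{-s-1}\|\theta|_{f_sMf_s}\|=\theta(hyh)<\tfrac\delta2\,\omega(h^2)\le\delta\sum_s2^{-s-1}\omega(f_s).
$$
Thus some $f_s$ satisfies the claim.

Now let $(\psi_n)$ be dense in $M_*$. By the claim and Zorn's lemma, there are successively finer countable partitions $P_n$ of $p$ by projections of $N$ such that each $f\in P_n$ satisfies
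$$
\|(\psi_n-c_{n,f}\,\omega)|_{fMf}\|\le\omega(f)/n
$$
for some scalar $c_{n,f}$. These partitions generate an abelian von Neumann algebra $B\subset pNp$.

Let $x\in B'\cap pMp$ with $0\le x\le p$. By Radon–Nikodym there is $y\in B$ with $0\le y\le p$ and $\omega(bx)=\omega(by)$ for all $b\in B$. Then
$$
|\psi_n(x-y)|\le\sum_{f\in P_n}\big|(\psi_n-c_{n,f}\,\omega)(f(x-y))\big|\le 1/n .
$$
Every tail of $(\psi_n)$ is dense, so $x=y\in B$. Hence $B$ is a masa of $pMp$. ∎

## 3. Proof of Theorem B

It suffices to prove the following local statement.

> $(*)$ Under the hypotheses of Theorem B, there are a nonzero projection $q\in N$ and a masa of $qMq$, contained in $qNq$, on which $F$ vanishes.

Indeed, take a maximal orthogonal family of such projections $q_i$, with masas $A_i$, and let $r=1-\sum_i q_i$. Every element of $F$ vanishes at $r$. If $r\neq0$, then by Lemma 2 we can apply $(*)$ to $rNr\subset rMr$, contradicting maximality. So $r=0$, and $A=\bigoplus_iA_i$ is the required masa.

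We now prove $(*)$. Taking real and imaginary parts and then a basis, we may assume that $F=\{\varphi_1,\dots,\varphi_d\}$ consists of linearly independent hermitian functionals. The case $d=0$ is trivial. For $\lambda\in\mathbb R^d$ put $\varphi_\lambda=\sum_k\lambda_k\varphi_k$.

**Step 1.** *There are nonzero projections $p_1,\dots,p_m\in N$ such that every $\varphi_\lambda$ is a positive functional on at least one corner $p_lNp_l$.*

Let $\rho=\sum_k|\varphi_k|$, and let $\lambda$ be a unit vector. Since $\varphi_\lambda\neq0$ and $\varphi_\lambda(1)=0$, we have $\varphi_\lambda(x)>0$ for some $x\ge0$. So for small $\delta>0$, the positive part of $\varphi_\lambda-\delta\rho$ has nonzero support $p$. On $pNp$,
$$
\varphi_{\lambda'}\ge\varphi_\lambda-\delta\rho\ge0\qquad\text{whenever }|\lambda'-\lambda|<\delta .
$$
Compactness of the unit sphere completes the step.

**Step 2.** *The $p_l$ can be taken mutually orthogonal.*

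Step 1 remains true when the $p_l$ are replaced by nonzero subprojections. It is therefore enough to show that any two nonzero projections $p,q\in N$ have orthogonal nonzero subprojections.

Write $p=p'+p''$, with $p',p''$ nonzero projections in a masa of $pNp$ containing $pqp$. Then $p'qp''=0$. If $qp''=0$, take $p''$ and $q$. Otherwise take $p'$ and the range projection of $qp''$.

**Step 3.** *Reduction to hermitian forms.*

Since $N$ is continuous, we can cut each $p_l$ into $dm$ nonzero projections. Let $e$ be a smallest of all these pieces in the Murray–von Neumann order. We obtain an index set $I=I_1\sqcup\dots\sqcup I_m$ with $|I_l|=dm$, and partial isometries $v_i\in N$ such that
$$
v_i^*v_j=\delta_{ij}\,e\quad(i,j\in I),\qquad v_iv_i^*\le p_l\quad(i\in I_l).
$$

By Lemma 2, choose a masa $B$ of $eMe$ inside $eNe$, and identify it with $L^\infty[0,1]$. Let $h_{kij}\in L^1[0,1]$ be a Borel density of the functional $b\mapsto\varphi_k(v_ibv_j^*)$ on $B$. Since $\varphi_k$ is hermitian, we can take $h_{kji}=\overline{h_{kij}}$. Define hermitian forms on $\mathbb C^I$ by
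$$
H_k^t(z,w)=\sum_{i,j}h_{kij}(t)\,z_i\overline{w_j}\qquad(t\in[0,1],\ 1\le k\le d).
$$
A bounded measurable function $z:[0,1]\to\mathbb C^I$ has coordinates $z_i\in B$. The element $v_z=\sum_iv_iz_i\in N$ satisfies
$$
v_z^*v_z=\sum_i|z_i|^2,\qquad \varphi_k(v_zbv_z^*)=\int_0^1b(t)\,H_k^t(z(t),z(t))\,dt\quad(b\in B).\tag{2}
$$

Let $\Lambda_l$ be the set of $\lambda$ for which $\varphi_\lambda$ is positive on $p_lNp_l$. By Step 1 these sets cover $\mathbb R^d$. For a constant $z\in\mathbb C^{I_l}\subset\mathbb C^I$ and $b\ge0$, the element $v_zbv_z^*$ is positive and lies in $p_lNp_l$. So (2) gives, for almost every $t$,
$$
\sum_k\lambda_kH_k^t(z,z)\ge0\qquad(1\le l\le m,\ \ \lambda\in\Lambda_l,\ \ z\in\mathbb C^{I_l}).\tag{3}
$$
One null set works for all $l,\lambda,z$: use a countable dense subset of each $\Lambda_l\times\mathbb C^{I_l}$, and continuity.

**Step 4.** *If $t$ satisfies (3), there is a unit vector $z\in\mathbb C^I$ with $H_k^t(z,z)=0$ for all $k$.*

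Choose unit vectors $w_l\in\mathbb C^{I_l}$, for $l=1,\dots,m$ in turn, with
$$
H_k^t(w_l,w_j)=0\qquad(j<l,\ 1\le k\le d).
$$
This is possible because each choice imposes fewer than $dm$ linear conditions in a space of dimension $dm$.

Put $a_l=(H_k^t(w_l,w_l))_{k=1}^d\in\mathbb R^d$. By (3), no $\lambda\in\mathbb R^d$ satisfies $\lambda\cdot a_l<0$ for all $l$. By the separation theorem, $0$ is therefore a convex combination $\sum_l\alpha_la_l$. The vector $z=\sum_l\sqrt{\alpha_l}\,w_l$ has norm one, and
$$
(H_k^t(z,z))_{k=1}^d=\sum_l\alpha_la_l=0 .
$$

**Conclusion.** By measurable selection, choose the vector $z=z(t)$ of Step 4 measurably in $t$. By (2), $v_z^*v_z=e$ and every $\varphi_k$ vanishes on $v_zBv_z^*$. Thus $q=v_zv_z^*$ is a nonzero projection, and $v_zBv_z^*\subset qNq$ is a masa of $qMq$. This proves $(*)$, and with it Theorem B. ∎

## 4. One matrix algebra

**Proposition 3.** *Let $N\subset M$ be admissible, $\omega$ a faithful normal state on $M$, $F\subset M_*$ a finite set, and $\varepsilon>0$. There is a unital subalgebra $Q\cong\mathbb M_{2^k}$ of $N$, with $k\ge1$ and with diagonal subalgebra $C$, such that for all $\psi\in F$:*

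(a) $\ \psi|_Q=\psi(1)\,\mathrm{tr}$;

(b) $\ \|(\psi-\psi(1)\omega)|_{C'\cap M}\|<\varepsilon$.

*Proof.* **The diagonal.** By Theorem B there is a masa $A\subset N$ of $M$ on which $\psi=\psi(1)\omega$ for all $\psi\in F$. If $N$ is of type II₁, we also require that its trace agree with $\omega$ on $A$.

Identify $(A,\omega)$ with $L^\infty[0,1]$. Let $C$ be spanned by the projections $p_1,\dots,p_n$ of the dyadic intervals of length $1/n=2^{-k}$. By Lemma 1, (b) holds for large $k$. Moreover $\psi(p_j)=\psi(1)/n$ for $\psi\in F$.

**Equivalence of the $p_j$.** If $N$ is of type II₁ or III, the $p_j$ are already equivalent in $N$. In type II$_\infty$ we perturb them inside $A$, keeping $\omega(p_j)=1/n$, so that they all become infinite.

One of them, say $p_1$, is infinite. Repeated bisection gives infinite projections $f_s\le p_1$ in $A$ that decrease to $0$. By normality of the trace, we can pass to a subsequence with $\mathrm{Tr}(f_s-f_{s+1})\ge1$ for all $s$. For any $s_0$, the projections
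$$
g_j=\sum_{s\ge s_0,\ s\equiv j\ (\mathrm{mod}\ n)}(f_s-f_{s+1})\qquad(1\le j\le n)
$$
are infinite, orthogonal, and below $f_{s_0}$. For each $j\ge2$, exchange $g_j\le p_1$ with a subprojection of $p_j$ in $A$ of the same measure.

The new $j$th projection dominates $g_j$, so all the new projections are infinite, hence equivalent. They converge strongly to the old ones as $s_0\to\infty$. By Cauchy–Schwarz, the right side of (1) is strongly continuous in the projections. So (b) still holds for large $s_0$.

**The off-diagonal entries.** Choose $u_j\in N$ with $u_j^*u_j=p_1$ and $u_ju_j^*=p_j$. For $j=2,\dots,n$ in turn, apply Lyapunov's theorem in $Ap_j$ to the functionals
$$
a\mapsto\psi(a\,u_ju_i^*),\qquad a\mapsto\psi(u_iu_j^*\,a)\qquad(i<j,\ \psi\in F).
$$
It gives a projection $r\in Ap_j$ such that they all vanish at $2r-p_j$, which is a self-adjoint unitary of $Ap_j$. Replace $u_j$ by $(2r-p_j)u_j$.

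After these replacements, the matrix units $e_{ij}=u_iu_j^*$ satisfy $e_{jj}=p_j$, and $\psi(e_{ij})=0$ for $i\ne j$ and $\psi\in F$. Their span $Q$ satisfies (a). ∎

## 5. Proof of Theorem A

We may assume that $S$ contains a faithful normal state $\omega$. Let $(\psi_n)$ be dense in $M_*$. We construct matrix algebras $\mathbb C=Q_0\subset Q_1\subset\cdots\subset N$, with diagonals $D_n$.

Suppose $Q_{n-1}$ is given, with matrix units $(e_{ij})_{i,j=1}^r$. Multiplication by $e_{11}$ identifies the inclusion $Q_{n-1}'\cap N\subset Q_{n-1}'\cap M$ with $e_{11}Ne_{11}\subset e_{11}Me_{11}$. It is therefore admissible, by Lemma 2. Apply Proposition 3 to it, with the restriction of $\omega$, with $\varepsilon=1/(nr)$, and with the functionals
$$
\psi(e_{ij}\,\cdot\,)\qquad\big(1\le i,j\le r,\ \ \psi\in S\cup\{\psi_1,\dots,\psi_n\}\big).
$$
This gives $C\subset Q$. Put $Q_n=Q_{n-1}\vee Q\cong Q_{n-1}\otimes Q$ and $D_n=D_{n-1}\vee C$. Finally, let
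$$
R=\Big(\bigcup_nQ_n\Big)''\subset N,\qquad D=\Big(\bigcup_nD_n\Big)''.
$$

**$R$ is the hyperfinite II₁ factor.** At each step, (a) gives $\varphi(e_{ij}y)=\varphi(e_{ij})\,\mathrm{tr}(y)$ for $y\in Q$ and $\varphi\in S$. By induction, every $\varphi\in S$ restricts to the normalized trace on every $Q_n$. Since $\omega$ is faithful and normal, the GNS representation of $\omega|_R$ identifies $R$ with $\overline{\bigotimes}(\mathbb M_2,\mathrm{tr})$ and $D$ with its diagonal. By normality, $\varphi|_R=\tau$ for all $\varphi\in S$.

**$D$ is a masa of $M$.** Let $x\in D'\cap M$ be a contraction. With the notation of step $n$, we have
$$
x=\sum_{i=1}^re_{ii}x_i,\qquad\text{where } x_i=\sum_{j=1}^re_{ji}\,x\,e_{ij}.
$$
Each $x_i$ is a contraction in $Q_{n-1}'\cap M$ that commutes with $C$. The element $y_n=\sum_i\omega(x_i)e_{ii}$ is a contraction in $D$. By (b), for $k\le n$,
$$
|\psi_k(x-y_n)|\le\sum_{i=1}^r\big|\psi_k(e_{ii}x_i)-\psi_k(e_{ii})\,\omega(x_i)\big|\le\frac1n .
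$$
Thus $y_n\to x$ in the weak$^*$ topology, and $x\in D$.

Finally, $R'\cap M\subset D'\cap M=D\subset R$. So $R'\cap M$ is the centre of $R$, which is $\mathbb C$. ∎
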